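\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pd}{\mathbb{P}^d}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}
\title{Ancona's theorem in several complex variables\\ and modified pluripotential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonpluripolar compact set in $\C^d$ becomes locally regular after the removal of a set of arbitrarily small capacity. For $d=1$ this is Ancona's theorem. We then develop weighted pluripotential theory for products of Vandermonde determinants in $\C^d$, including the asymptotics of Fekete arrays and a large deviation principle on arbitrary nonpluripolar compact sets.
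\end{abstract}

\section{Introduction}

The growth of a polynomial $p$ away from a compact set $K\subset\C^d$ is governed by the Bernstein-Walsh inequality
$$|p(z)|\le \|p\|_K\,e^{\deg(p)V_K(z)},$$
where $V_K$ is the Siciak-Zaharjuta extremal function. The estimate is most useful when $K$ is \emph{regular}, that is, when $V_K$ is continuous. For weighted problems one needs \emph{local regularity} (Definition \ref{locreg}). In the plane, Ancona \cite{An} proved that any nonpolar compact set can be made regular by removing a set of arbitrarily small capacity. Bloom, Levenberg, Totik and Wielonsky \cite{BLTW} used this theorem in their study of ensembles built from a product of two Vandermonde determinants, one in the points $z_i\in\C$ and one in their images $f(z_i)$. Three ingredients tie their work to one variable: Ancona's theorem, the continuity principle for logarithmic potentials, and the fact that the logarithm of a Vandermonde determinant is a sum of pair interactions.

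In this paper we find substitutes for all three in $\C^d$. Our main result, Theorem \ref{ancona}, is the following.

\medskip\noindent
\emph{For every nonpluripolar compact set $K\subset\C^d$ and every $\epsilon>0$ there is a locally regular compact set $F\subset K$ such that $K\setminus F$ has Monge-Amp\`ere capacity less than $\epsilon$.}

\medskip\noindent
As far as we know, it was an open question for $d\ge2$ whether $K$ must contain any regular compact subset at all. The proof occupies sections 2 and 3. We delete from $K$ the points at which a smoothed extremal function is too large, recompute the function, and repeat. If this process consumed a fixed part of $K$, it would produce an increasing chain of plurisubharmonic (psh) functions making jumps of fixed size on many small sets. Proposition \ref{chain} shows that such a chain would need too much energy.

In section 4 we turn to Vandermonde determinants. Let $N=\binom{k+d}{d}$, and for ${\bf z}=(z_1,\dots,z_N)\in(\C^d)^N$ let $VDM_k({\bf z})=\det[z_i^\alpha]_{i\le N,\,|\alpha|\le k}$. Given continuous maps $f_1,\dots,f_r:K\to\C^d$ and a continuous weight $Q:K\to\mathbb R$, put
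\begin{equation}\label{vdm}
|VDM_k^Q({\bf z})|:=\prod_{a=1}^r\big|VDM_k(f_a(z_1),\dots,f_a(z_N))\big|\cdot e^{-k[Q(z_1)+\dots+Q(z_N)]}.
\end{equation}
We show that $\frac1{kN}\log\max_{K^N}|VDM_k^Q|$ tends to $-\min E^Q$, where
\begin{equation}\label{EQ}
E^Q(\mu):=\sum_{a=1}^rE(f_{a*}\mu)+\int_K Q\,d\mu
\end{equation}
is defined on the set $\MM(K)$ of probability measures on $K$, and $E$ is the pluripotential energy. The difficulty is that an array which is good for one factor in (\ref{vdm}) may annihilate another, however its points are distributed. Section 5 contains Bernstein-Walsh and Bernstein-Markov estimates for products $p_1(f_1)\cdots p_r(f_r)$ with $f_a$ holomorphic. In section 6 we combine these with Theorem \ref{ancona} to obtain a large deviation principle for the ensembles with density (\ref{vdm}). The reference measure is subject only to a mass-density condition, and no regularity of $K$ is assumed.

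For $d=1$ and $r=2$, the results of sections 4--6 go back to \cite{BLTW}, where the mass-density condition is used on strongly regular sets. For a single determinant in $\C^d$, the Fekete asymptotics are due to Berman, Boucksom and Witt Nystr\"om \cite{BB,BBW}. Large deviation principles in that case were proved for Bernstein-Markov measures by Berman \cite{Be14} and by Bloom and Levenberg \cite{BL13}. Mass-density conditions come from Stahl and Totik \cite{ST} and were extended to regular sets in $\C^d$ in \cite{BL99}. The closest earlier work on products in several variables is that of Hultgren \cite{Hu}, who treats toric line bundles.

Several of our tools are borrowed. Envelopes of the kind used in Proposition \ref{cont}, and the bound on their Monge-Amp\`ere measures, appear in work of Darvas, Di Nezza and Lu \cite{DDL}; what we add is a choice of obstacle that makes the envelope continuous. The integration by parts in Lemma \ref{sob} follows B\l ocki \cite{Bl} and Xing \cite{Xi}. Lemma \ref{smooth} is close to results of Dinh and Nguy\^en \cite{DN} and of Cegrell \cite{Ce}, and Lemma \ref{stab} to results in \cite{BL99}. The use of the submean inequality in all the variables of a Vandermonde determinant was introduced by Berman \cite{Be17}.

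\section{General pluripotential theory results}

It is convenient to work on a compact connected K\"ahler manifold $(X,\omega)$ of dimension $d$ with $\int_X\omega^d=1$. Subsets of $\C^d$ are handled by taking $X=\Pd$. Let $\PP$ be the set of $\omega$-psh functions, and write $\omega_u=\omega+dd^cu$. ``Quasi-everywhere'' (q.e.) means outside a pluripolar set. A \emph{nonpluripolar measure} is a finite positive measure which puts no mass on pluripolar sets. We use the following standard facts; see \cite{BT,GZ05,GZ}.

\medskip\noindent
(F1) The set $\{u\in\PP:\sup u=0\}$ is compact in $L^1$. If $u_j\to u$ in $L^1$ and $w\ge u$ is continuous, then $u_j\le w+o(1)$ uniformly (Hartogs' lemma). Each $u\in\PP$ is a decreasing limit of smooth members of $\PP$.

\medskip\noindent
(F2) The capacity $\Cp(A)=\sup\{\int_A\omega_u^d:u\in\PP,\ -1\le u\le0\}$ of Borel sets is countably subadditive, vanishes exactly on pluripolar sets, and is continuous along decreasing sequences of compact sets. In a coordinate ball it is locally comparable to the Bedford-Taylor capacity. We have $\omega^d(A)\le C\Cp(A)^2$, and $\omega_u^d\le C_u\Cp$ for bounded $u\in\PP$. A sequence in $\PP$ decreasing to a bounded function converges in capacity.

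\medskip\noindent
(F3) For a nonpluripolar Borel set $A$, let $G_A$ be the upper semicontinuous regularization of $\sup\{u\in\PP:u\le0\text{ on }A\}$. Then $G_A\in\PP$, $G_A\ge0$, and $G_A=0$ q.e. on $A$ and on the interior of $A$. Every $u\in\PP$ with $u\le0$ q.e. on $A$ satisfies $u\le G_A$. The Alexander-Taylor inequalities read
$$\Cp(A)^{-1/d}-1\le\sup G_A\le C/\Cp(A).$$
For $K$ compact, $\mu_K:=\omega_{G_K}^d$ is a probability measure on $K$. If compact sets $K_j$ decrease to a nonpluripolar set $K$, then $G_{K_j}\uparrow G_K$ a.e.

\medskip\noindent
(F4) Let $u,v\in\PP$ be bounded. If $u\le v$, then $\omega_u^d\le\omega_v^d$ on $\{u=v\}$. If $u\le v$ a.e. with respect to $\omega_v^d$, then $u\le v$ everywhere (domination principle).

\medskip\noindent
(F5) The Monge-Amp\`ere energy of bounded functions in $\PP$ satisfies $\EE(0)=0$ and
$$\EE(u')-\EE(u)=\frac1{d+1}\sum_{j=0}^d\int(u'-u)\,\omega_u^j\wedge\omega_{u'}^{d-j}.$$

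\medskip
We begin with a substitute for the continuity principle.

\begin{proposition}\label{cont}
Let $u\in\PP$ be bounded and let $\epsilon>0$. There is a continuous $\phi\in\PP$ with
$\omega_\phi^d\le(1+\epsilon)^d\,\omega_u^d$.
\end{proposition}

\begin{proof}
Take smooth $u_j\in\PP$ decreasing to $u$. By (F2) and (F3), we may choose them so that each open set $O_j=\{u_j>u+2^{-j}\}$ has capacity small enough for there to be $h_j\in\PP$ with $\sup h_j=0$ and $h_j\le-4^j$ on $O_j$. Then $h=\sum_{j\ge1}2^{-j}h_j$ belongs to $\PP$, and $h\le-2^j$ on $O_j$. On each closed set $\{h\ge-t\}$ the convergence $u_j\to u$ is therefore uniform, so the restriction of $u$ to that set is continuous. Put
$$g:=(1+\epsilon)u-\epsilon h:\ X\to(-\infty,+\infty].$$
Each set $\{g\le c\}$ lies in some $\{h\ge-t\}$, and hence is closed. Thus $g$ is lower semicontinuous.

Let $\phi=\sup\{v\in\PP:v\le g\}$. This family is nonempty, and it is uniformly bounded above because $g\in L^1$. Suppose $v\le g$, and let smooth $v_j\in\PP$ decrease to $v$. For $\delta>0$ the compact sets $\{v_j\ge g+\delta\}$ have empty intersection, so $v_j-\delta\le g$ for large $j$. Hence $\phi$ is a supremum of continuous functions and is lower semicontinuous. Its upper regularization $\phi^*\in\PP$ equals $\phi$ a.e., so
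\begin{equation}\label{obst}
\phi^*+\epsilon h\le(1+\epsilon)u
\end{equation}
a.e. Both sides are quasi-psh, so (\ref{obst}) holds everywhere. This says that $\phi^*\le g$. Therefore $\phi=\phi^*$, and $\phi$ is continuous.

Balayage in small balls shows that $\omega_\phi^d=0$ on the open set $\{\phi<g\}$. Thus $\omega_\phi^d$ is carried by $Z=\{\phi=g\}$, on which $h$ is bounded. For $t$ large, the bounded function
$$\psi=\frac{\phi+\epsilon\max(h,-t)}{1+\epsilon}\in\PP$$
satisfies $\psi\le u$, with equality on $Z$. By (F4), on $Z$ we have $\omega_\phi^d\le(1+\epsilon)^d\omega_\psi^d\le(1+\epsilon)^d\omega_u^d$.
\end{proof}

\begin{definition}
A positive measure $\mu$ on $X$ is \emph{tame} if $\mu\le C\omega_\phi^d$ for some constant $C$ and some continuous $\phi\in\PP$.
\end{definition}

\begin{corollary}\label{tame}
If $\mu$ is a nonpluripolar measure and $\epsilon>0$, there is a compact set $S$ such that $\mu(X\setminus S)<\epsilon$ and $\mu|_S$ is tame.
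\end{corollary}

\begin{proof}
We may assume $\mu(X)=1$. By \cite{GZ07} there is $u\in\PP$ such that, for every $t$, the measure $\mu$ agrees with $\sigma=\omega_{\max(u,-t)}^d$ on $\{u>-t\}$. Fix $t$ with $\mu\{u\le-t\}<\epsilon/2$. Proposition \ref{cont} gives a continuous $\phi\in\PP$ with $\omega_\phi^d=\theta\sigma$ and $\theta\le1+\epsilon/8$. Since $\int\theta\,d\sigma=1$, we have $\sigma\{\theta<1/2\}\le\epsilon/4$. Take for $S$ a sufficiently large compact subset of $\{u>-t,\ \theta\ge1/2\}$.
\end{proof}

We next fix a smoothing operator. Take a partition of unity $(\chi_l)$ subordinate to finitely many coordinate charts. For small $s>0$, let $P_su$ be the sum over $l$ of $\chi_l$ times the radial mollification of $u$ at scale $s$ in the $l$-th chart. Then $P_s$ is an averaging operator with a smooth kernel, and $P_sw\to w$ uniformly for continuous $w$. By the submean inequality there is a constant $A$ such that
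\begin{equation}\label{Rs}
R_su:=P_su+As^2\ge u\qquad\text{for all }u\in\PP.
\end{equation}

\begin{lemma}\label{smooth}
\begin{enumerate}
\item If $\mu$ is tame, then $\kappa_\mu(s):=\sup_{u\in\PP}\int(R_su-u)\,d\mu\to0$ as $s\to0$.
\item If $\mu$ is nonpluripolar, the same holds with the supremum restricted to $|u|\le M$, for any $M$. In particular, $u\mapsto\int u\,d\mu$ is $L^1$-continuous on $\{u\in\PP:|u|\le M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1., we may assume by (\ref{Rs}) that $\mu=\omega_\phi^d$ with $\phi$ continuous. For smooth $u,\phi'\in\PP$, integration by parts gives
$$\Big|\int u\,(\omega_\phi^d-\omega_{\phi'}^d)\Big|=\Big|\sum_{j=0}^{d-1}\int(\phi-\phi')(\omega_u-\omega)\wedge\omega_\phi^j\wedge\omega_{\phi'}^{d-1-j}\Big|\le2d\|\phi-\phi'\|_X.$$
By monotone convergence the resulting bound holds for all $u\in\PP$. By Dini's theorem $\phi$ is a uniform limit of smooth $\phi'\in\PP$. Hence $u\mapsto\int u\,d\mu$ is finite and $L^1$-continuous on $\PP$.

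Now let $s_j\to0$, $\sup u_j=0$ and $u_j\to u$ in $L^1$. For continuous $w\ge u$, Hartogs' lemma gives $R_{s_j}u_j\le w+o(1)$. Thus
$$\limsup_j\int(R_{s_j}u_j-u_j)\,d\mu\le\int(w-u)\,d\mu,$$
and the right side can be made arbitrarily small. By compactness this proves 1. Part 2. follows from 1. and Corollary \ref{tame}, since $0\le R_su-u\le2M+As^2$ and $u\mapsto\int R_su\,d\mu$ is $L^1$-continuous.
\end{proof}

For bounded $u\le u'$ in $\PP$, put $I(u,u')=\int(u'-u)\,\omega_u^d$.

\begin{lemma}\label{sob}
Let $\phi\in\PP$ be continuous, let $M,\epsilon>0$, and put $p=2d+3$. There is a constant $C$ such that for all $u,u'\in\PP$ with $-M\le u\le u'\le M$,
$$\int(u'-u)^p\,\omega_\phi^d\le\epsilon I(u,u')+C\,I(u,u')^2.$$
\end{lemma}

\begin{proof}
Write $v=u'-u$ and $I=I(u,u')$. Let $T$ be a product of $d-1$ currents $\omega_w$ with $w\in\PP$ bounded. For an integer $q\ge2$,
$$dd^c(v^q)\wedge T\ge qv^{q-1}dd^cv\wedge T\ge-qv^{q-1}\omega_u\wedge T.$$
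If $w\le w'$ are bounded members of $\PP$, multiply by $w'-w\ge0$ and integrate by parts to get
\begin{equation}\label{parts}
\int v^q\,\omega_w\wedge T\le\int v^q\,\omega_{w'}\wedge T+q\|w'-w\|_X\int v^{q-1}\omega_u\wedge T.
\end{equation}
Taking $w'=u+\text{const}$ and using $v\le2M$, we find $\int v^q\omega_w\wedge T\le C\int v^{q-1}\omega_u\wedge T$. After $d$ such steps,
\begin{equation}\label{mixed}
\int v^{d+1}\,\omega_{w_1}\wedge\dots\wedge\omega_{w_d}\le C\,I,
\end{equation}
where $C$ depends only on $d$, $M$ and a bound for the $|w_l|$.

Put $J_j=\int v^p\,\omega_\phi^j\wedge\omega^{d-j}$. By (\ref{mixed}), $\Cp\{v>t\}\le Ct^{-d-1}I$. Then (F2) gives $\omega^d\{v>t\}\le Ct^{-2d-2}I^2$, so
$$J_0=p\int_0^{2M}t^{p-1}\,\omega^d\{v>t\}\,dt\le C\,I^2.$$
Given $\delta>0$, choose a smooth $\phi'\in\PP$ with $\phi\le\phi'\le\phi+\delta$, and $C_\delta$ with $\omega_{\phi'}\le C_\delta\omega$. By (\ref{parts}) and (\ref{mixed}), for $1\le j\le d$,
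$$J_j\le C_\delta J_{j-1}+C\delta I,$$
with $C$ independent of $\delta$. It follows by induction on $j$ that for every $\epsilon>0$ we have $J_j\le\epsilon I+C_{j,\epsilon}I^2$. Indeed, choose $\delta$ with $C\delta\le\epsilon/2$, and apply the induction hypothesis with $\epsilon/(2C_\delta)$.
\end{proof}

The next statement is the key estimate. Note that the length $n$ of the chain is unrestricted.

\begin{proposition}\label{chain}
Let $\mu$ be a nonpluripolar measure and let $M,\eta,\epsilon>0$. There is $\delta>0$ with the following property. Suppose that
$$-M\le u_0\le u_1\le\dots\le u_n\le M$$
belong to $\PP$, and that $A_1,\dots,A_n$ are disjoint Borel sets with $\mu(A_i)\le\delta$ and $u_i\ge u_{i-1}+\eta$ on $A_i$. Then $\sum_i\mu(A_i)\le\epsilon$.
\end{proposition}

\begin{proof}
By Corollary \ref{tame} and the disjointness of the $A_i$, we may assume $\mu\le C_0\omega_\phi^d$ with $\phi$ continuous. Put $I_i=I(u_{i-1},u_i)$. By (F5),
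$$\sum_iI_i\le(d+1)\big(\EE(u_n)-\EE(u_0)\big)\le B:=2M(d+1).$$
By Lemma \ref{sob} there is $\tau>0$, independent of the chain, such that $I_i\le\tau$ implies
$$\mu(A_i)\le C_0\,\eta^{-p}\int(u_i-u_{i-1})^p\,\omega_\phi^d\le\frac{\epsilon}{2B}\,I_i.$$
These indices contribute at most $\epsilon/2$ to the sum. There are at most $B/\tau$ other indices, so $\delta=\epsilon\tau/(2B)$ will do.
\end{proof}

\section{Regular subsets of nonpluripolar sets}

\begin{definition}\label{locreg}
A nonempty compact set $F\subset X$ is \emph{locally regular} if the following holds for each $z\in F$ and $c\in\mathbb R$: whenever $w$ is psh near $z$ and $w\le c$ q.e. on the part of $F$ near $z$, we have $w(z)\le c$.
\end{definition}

Such a set is nonpluripolar near each of its points. If $F\subset\C^d$ is locally regular, then $V^*_{F\cap\overline B(z,t)}(z)=0$ for all $z\in F$ and $t>0$, which is the usual form of the definition. Moreover, for every continuous weight $Q$ the weighted extremal function satisfies $V_{F,Q}^*\le Q$ on $F$, and is therefore continuous \cite{Si}.

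We first show that an upper bound for the extremal function survives the removal of a small set.

\begin{lemma}\label{stab}
Let $K\subset X$ be compact and nonpluripolar, let $w\ge G_K$ be continuous, and let $\eta>0$. There is $m>0$ such that every compact $F\subset K$ with $\mu_K(K\setminus F)\le m$ is nonpluripolar and satisfies $G_F\le w+\eta$ on $X$.
\end{lemma}

\begin{proof}
Let $F_j\subset K$ be compact with $\mu_K(K\setminus F_j)\to0$. Since $\mu_K\le C\Cp$, the capacities of the $F_j$ are eventually bounded below. By (F3), $0\le G_{F_j}\le M$ for some $M$ and all large $j$. Let $u$ be an $L^1$-limit of a subsequence. By Lemma \ref{smooth}, along this subsequence
$$\int u\,d\mu_K=\lim\int G_{F_j}\,d\mu_K\le\lim M\mu_K(K\setminus F_j)=0.$$
As $u\ge0$, we get $u=0\le G_K$ a.e. with respect to $\mu_K$. The domination principle gives $u\le G_K\le w$, and Hartogs' lemma completes the proof.
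\end{proof}

\begin{proposition}\label{core}
Let $K\subset X$ be compact and nonpluripolar and let $\epsilon,\eta>0$. There is a nonpluripolar compact set $F\subset K$ such that $\Cp(K\setminus F)<\epsilon$ and $G_F\le\eta$ at every point of $F$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_K$. We choose four parameters in turn.

The compact set $K\cap\{G_K\ge\eta/2\}$ is pluripolar. Approximating $G_K$ from above and using (F2), we find a continuous $w\ge G_K$ with
\begin{equation}\label{wcap}
\Cp\big(K\cap\{w\ge\eta/2\}\big)<\epsilon.
\end{equation}
By Lemma \ref{stab} there is $m>0$ such that, for compact $L\subset K$,
\begin{equation}\label{mdef}
\mu(K\setminus L)\le m\quad\Longrightarrow\quad G_L\le w+\eta/4\le M:=\max w+\eta/4.
\end{equation}
Next take $0<\delta\le m/4$ so small that $2\delta$ has the property in Proposition \ref{chain} for the parameters $M$, $\eta/2$, $m/16$. Finally, by Lemma \ref{smooth}, take $s$ so small that
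\begin{equation}\label{sdef}
R_sw\le w+\eta/4,\qquad\int(R_su-u)\,d\mu\le\eta\delta/4\quad\text{for all }u\in\PP,\ |u|\le M.
\end{equation}

Since $\mu$ has no atoms, $X$ has a finite cover by open sets of $\mu$-measure at most $\delta$. List these sets periodically as $U_0,U_1,\dots$. Put $K_0=K$ and, as long as $\mu(K\setminus K_j)\le m$, define the compact set
$$K_{j+1}=K_j\setminus\big(U_j\cap\{R_sG_{K_j}>\eta\}\big).$$

We claim that $\mu(K\setminus K_j)$ never exceeds $m$. Suppose it does, and let $n=\lfloor m/(2\delta)\rfloor\ge m/(4\delta)$. Each step removes mass at most $\delta$, so there are indices $0=j_0<j_1<\dots<j_n$ such that the disjoint sets $D_i=K_{j_{i-1}}\setminus K_{j_i}$ satisfy
$$\delta\le\mu(D_i)\le2\delta.$$
Put $u_i=G_{K_{j_i}}$. As $\mu(K\setminus K_{j_n})\le2\delta n\le m$, (\ref{mdef}) gives $0\le u_0\le\dots\le u_n\le M$. A point of $D_i$ was removed at some step $j<j_i$, and $G_{K_j}\le u_i$. Hence $R_su_i>\eta$ on $D_i$. By (\ref{sdef}) and Chebyshev's inequality,
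$$\mu\big(D_i\cap\{u_i<\eta/2\}\big)\le\frac2\eta\int(R_su_i-u_i)\,d\mu\le\delta/2.$$
On the other hand $u_{i-1}=0$ q.e. on $D_i$, because $D_i\subset K_{j_{i-1}}$. Thus the sets $A_i=D_i\cap\{u_i\ge u_{i-1}+\eta/2\}$ satisfy $\delta/2\le\mu(A_i)\le2\delta$, and
$$\sum_i\mu(A_i)\ge n\delta/2\ge m/8.$$
This contradicts the choice of $\delta$ and proves the claim.

Let $F=\bigcap_jK_j$. Then $\mu(K\setminus F)\le m$, so $F$ is nonpluripolar. By (F3), $R_sG_{K_j}\to R_sG_F$ pointwise. A point $z\in F$ lies in $U_j$ for infinitely many $j$ and is never removed. Therefore
$$G_F(z)\le R_sG_F(z)\le\eta.$$
Lastly, (\ref{mdef}) and (\ref{sdef}) give $R_sG_{K_j}\le w+\eta/2$ for all $j$. So $w>\eta/2$ at every removed point, and (\ref{wcap}) yields $\Cp(K\setminus F)<\epsilon$.
\end{proof}

\begin{theorem}\label{ancona}
Let $K$ be a nonpluripolar compact subset of a compact K\"ahler manifold $X$, for instance $K\subset\C^d\subset\Pd$. For every $\epsilon>0$ there is a locally regular compact set $F\subset K$ with $\Cp(K\setminus F)<\epsilon$.
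\end{theorem}

\begin{proof}
We may assume $\epsilon<\Cp(K)$. Let $(B_l,\eta_l)_{l\ge1}$ list all pairs consisting of a member of a countable base of open sets and a number $1/j$, $j\in\mathbb N$. Starting from $K_0=K$, we construct decreasing compact sets $K_l$, compact sets $L_l\subset K_l\cap\overline B_l$, and numbers $\delta_l>0$. At step $l$, put
$$\epsilon_l=2^{-l-1}\min(\epsilon,\delta_1,\dots,\delta_{l-1}),\qquad L=K_{l-1}\cap\overline B_l.$$
If $L$ is pluripolar, let $L_l=\emptyset$ and $\delta_l=1$. Otherwise Proposition \ref{core} gives a nonpluripolar compact $L_l\subset L$ with $\Cp(L\setminus L_l)<\epsilon_l$ and $G_{L_l}\le\eta_l$ on $L_l$. Choose a continuous $w\ge G_{L_l}$ with $w\le3\eta_l/2$ on $L_l$. By Lemma \ref{stab} and $\mu_{L_l}\le C\Cp$, there is $\delta_l>0$ such that, for compact $L'\subset L_l$,
\begin{equation}\label{keep}
\Cp(L_l\setminus L')\le\delta_l\quad\Longrightarrow\quad G_{L'}\le2\eta_l\ \text{ on }L_l.
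\end{equation}
In both cases set $K_l=L_l\cup(K_{l-1}\setminus B_l)$, so that $\Cp(K_{l-1}\setminus K_l)<\epsilon_l$.

Let $F=\bigcap_lK_l$. Then $\Cp(K\setminus F)<\epsilon$, and in particular $F\ne\emptyset$. Also $\Cp(L_l\setminus F)\le\sum_{j>l}\epsilon_j\le\delta_l$. If $z\in F\cap B_l$, then $z\in K_l\cap B_l\subset L_l$, and (\ref{keep}) gives
\begin{equation}\label{final}
G_{F\cap L_l}(z)\le2\eta_l.
\end{equation}

Now let $z\in F$, and let $w$ be psh near $z$ with $w\le c$ q.e. on $F$ near $z$. The function $\max(w-c,0)$ is bounded and psh near $z$. In coordinates $\zeta$ centered at $z$, take its maximum with $C(|\zeta|^2-t^2)$, for $t$ small and $C$ large. The result is unchanged near $z$ and is smooth near the sphere $|\zeta|=2t$. Cutting it off there and dividing by a large constant $C'$, we obtain $\psi\in\PP$ equal to $\max(w-c,0)/C'$ near $z$. If $B_l\ni z$ is small enough, then $\psi\le0$ q.e. on $F\cap L_l$. By (F3) and (\ref{final}), $\psi(z)\le2\eta_l$. We can take $\eta_l$ arbitrarily small, so $w(z)\le c$.
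\end{proof}

Since capacity is inner regular, we obtain:

\begin{corollary}
Every nonpluripolar Borel set $A\subset\C^d$ contains a compact set $F$ such that $V_{F,Q}$ is continuous for every continuous $Q$. The capacity of $A$ is the supremum of the capacities of such sets.
\end{corollary}

\begin{remark}
For $d=1$ the argument gives another proof of Ancona's theorem for logarithmic capacity. We have not shown that every tame probability measure has a continuous Monge-Amp\`ere potential. That is a form of Ko\l odziej's continuous subsolution problem, and Proposition \ref{chain} allows us to avoid it.
\end{remark}

\section{Discretization for products of Vandermonde determinants}

From now on $X=\Pd$ and $\omega=dd^c\rho$, where $\rho(z)=\frac12\log(1+|z|^2)$ and $dd^c=\frac i\pi\partial\bar\partial$. For ${\bf z}\in X^N$ write $\mu_{\bf z}=\frac1N\sum_i\delta_{z_i}$. The function
$$U_k({\bf z}):=\frac1k\log|VDM_k({\bf z})|-\sum_{i=1}^N\rho(z_i)$$
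extends to a symmetric function on $X^N$. In each variable it is $\omega$-psh or identically $-\infty$, and $U_k\le0$ by Hadamard's inequality. The pluricomplex energy of $\mu\in\MM(X)$ is
$$E_0(\mu)=\sup\Big\{\EE(u)-\int u\,d\mu:\ u\in\PP\text{ bounded}\Big\}\in[0,\infty].$$
It is convex and weakly lower semicontinuous, and measures of finite energy are nonpluripolar. For such a measure, the supremum over the finite energy class is attained exactly at the solutions of $\omega_u^d=\mu$. Hence $E_0$ is strictly convex where it is finite. For these facts see \cite{BBGZ}.

We also use the Gamma-convergence of $-U_k/N$, a known consequence of \cite{BB,BBW}; see \cite{Be14,Be17,BL13}. There is a constant $c_d$, which accounts for the use of the monomial basis, such that for every $\mu\in\MM(X)$:

\medskip\noindent
(E1) if $\mu_{{\bf z}^k}\to\mu$ along a sequence of values of $k$, then $\limsup U_k({\bf z}^k)/N\le-E_0(\mu)-c_d$;

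\noindent
(E2) there is an array ${\bf y}^k\in X^N$ with $\mu_{{\bf y}^k}\to\mu$ and $U_k({\bf y}^k)/N\to-E_0(\mu)-c_d$.

\medskip\noindent
For $\mu$ with compact support in $\C^d$, the energy in (\ref{EQ}) is
$$E(\mu):=E_0(\mu)+c_d-\int\rho\,d\mu.$$
When $d=1$ it is half the logarithmic energy.

\begin{lemma}\label{restr}
If $E_0(\mu)<\infty$, there is a constant $C$ such that $E_0(\mu')\le E_0(\mu)+C\epsilon$ for all $0<\epsilon\le1$ and all probability measures $\mu'\le(1+\epsilon)\mu$.
\end{lemma}

\begin{proof}
Let $u\in\PP$ be bounded with $\sup u=0$, and let $0<t<1$. From $\omega_{tu}\le\omega+t\omega_u$ and (F5) we get $\EE(tu)\ge t\int u\,\omega^d+C_1t^2\EE(u)$, where $C_1\ge1$ depends only on $d$. Insert this in $\EE(tu)-t\int u\,d\mu\le E_0(\mu)$ with $t=1/(2C_1)$. Since $\int u\,\omega^d$ is bounded below, we obtain $\EE(u)-2\int u\,d\mu\le C$ with $C$ independent of $u$. Then
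$$\EE(u)-\int u\,d\mu'\le(1-\epsilon)\Big[\EE(u)-\int u\,d\mu\Big]+\epsilon\Big[\EE(u)-2\int u\,d\mu\Big]\le E_0(\mu)+C\epsilon.\qedhere$$
\end{proof}

The array in (E2) is special. For a tame measure, a random array does just as well.

\begin{lemma}\label{iid}
If $\sigma\in\MM(X)$ is tame, then $U_k/N\to-E_0(\sigma)-c_d$ in probability with respect to $\sigma^{\otimes N}$.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{smooth}, $\int u\,d\sigma$ is bounded below on $\{u\in\PP:\sup u=0\}$. So $E_0(\sigma)<\infty$.

Let $U^{(j)}$ be the result of applying $P_s$ to $U_k$ in the first $j$ variables. In each of the remaining variables, $U^{(j)}$ is $\omega$-psh or identically $-\infty$. Treating one variable at a time, (\ref{Rs}) and Lemma \ref{smooth} give
$$U^{(N)}\ge U_k-NAs^2,\qquad\int U_k\,d\sigma^{\otimes N}\ge\int U^{(N)}d\sigma^{\otimes N}-N\kappa_\sigma(s).$$
The function $U^{(N)}$ is symmetric, and in each variable it has the form $P_su$ with $u\in\PP$. By (F1), all such functions are Lipschitz with one constant $C_s$. Matching the points of two configurations optimally, we get
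$$U^{(N)}({\bf z})\ge U^{(N)}({\bf y})-C_sN\,W(\mu_{\bf z},\mu_{\bf y}),$$
where $W$ is the $1$-Wasserstein distance. Take ${\bf y}={\bf y}^k$ from (E2) for the measure $\sigma$. Then
$$\frac1N\int U_k\,d\sigma^{\otimes N}\ge\frac{U_k({\bf y}^k)}N-As^2-\kappa_\sigma(s)-C_s\int W(\mu_{\bf z},\mu_{{\bf y}^k})\,d\sigma^{\otimes N}({\bf z}).$$
The last integral tends to $0$ by the law of large numbers. Letting $k\to\infty$ and then $s\to0$, we see that $Y_k:=U_k/N+E_0(\sigma)+c_d$ satisfies $\liminf\int Y_k\,d\sigma^{\otimes N}\ge0$. On the other hand $Y_k$ is uniformly bounded above, and its positive part tends to $0$ in probability by (E1) and the law of large numbers. Hence $\int|Y_k|\,d\sigma^{\otimes N}\to0$.
\end{proof}

Now let $K\subset\C^d$ be compact, let $f_1,\dots,f_r:K\to\C^d$ be continuous, and let $Q\in C(K)$. The functional $E^Q$ is convex, lower semicontinuous and bounded below on $\MM(K)$. We write $f_a({\bf z})=(f_a(z_1),\dots,f_a(z_N))$.

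\begin{proposition}\label{simul}
If $\mu\in\MM(K)$ and $E^Q(\mu)<\infty$, there is an array ${\bf z}^k\in K^N$ such that $\mu_{{\bf z}^k}\to\mu$ and, simultaneously for $a=1,\dots,r$,
$$\frac1{kN}\log|VDM_k(f_a({\bf z}^k))|\to-E(f_{a*}\mu).$$
\end{proposition}

\begin{proof}
Each $f_{a*}\mu$ has finite energy and so is nonpluripolar. By Corollary \ref{tame} there are compact sets $S_{j,a}$ on which $f_{a*}\mu$ is tame, with $f_{a*}\mu(S_{j,a})\to1$ as $j\to\infty$. Let $\mu_j$ be the normalized restriction of $\mu$ to $\bigcap_af_a^{-1}(S_{j,a})$. Then $\mu_j\to\mu$, each $f_{a*}\mu_j$ is tame, and $\limsup_jE(f_{a*}\mu_j)\le E(f_{a*}\mu)$ by Lemma \ref{restr}.

Fix $j$ and sample ${\bf z}$ from $\mu_j^{\otimes N}$. Apply Lemma \ref{iid} to each $f_{a*}\mu_j$. With probability tending to $1$, we have $W(\mu_{\bf z},\mu_j)\le1/j$ and
$$\frac1{kN}\log|VDM_k(f_a({\bf z}))|\ge-E(f_{a*}\mu_j)-1/j\qquad(a=1,\dots,r).$$
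In particular such a configuration exists for all large $k$. Let $j=j(k)$ tend to infinity slowly. This gives an array with the required lower bounds, and the upper bounds follow from (E1).
\end{proof}

\begin{theorem}\label{fekete}
We have
$$\lim_{k\to\infty}\frac1{kN}\log\max_{K^N}|VDM_k^Q|=-\min_{\MM(K)}E^Q.$$
If the minimum is finite and some $f_a$ is injective, there is a unique minimizer $\mu_{K,Q}$. In that case $\mu_{{\bf z}^k}\to\mu_{K,Q}$ for every array with $\frac1{kN}\log|VDM_k^Q({\bf z}^k)|\to-\min E^Q$.
\end{theorem}

\begin{proof}
If $\mu_{{\bf z}^k}\to\mu$ along a subsequence, then (E1), applied to each factor, gives
$$\limsup\frac1{kN}\log|VDM_k^Q({\bf z}^k)|\le-E^Q(\mu).$$
By compactness of $\MM(K)$ this proves the upper bound. It also shows that every limit point of an asymptotically maximizing array is a minimizer. Proposition \ref{simul} gives the lower bound. If some $f_a$ is injective, then $E^Q$ is strictly convex where it is finite, so the minimizer is unique.
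\end{proof}

\section{Bernstein-Walsh and Bernstein-Markov estimates}

In the rest of the paper we assume the following.

\medskip\noindent
(H) The compact set $K\subset\C^d$ is nonpluripolar, $f_1(z)=z$, and $f_2,\dots,f_r$ are holomorphic maps from an open set $\Omega\supset K$ to $\C^d$ whose Jacobians do not vanish identically on any component of $\Omega$.

\medskip\noindent
Let $\FF_k$ be the set of products $h=\prod_ap_a\circ f_a$, where the $p_a$ are polynomials of degree at most $k$. As a function of any one variable, (\ref{vdm}) has the form $|h|e^{-kQ}$ with $h\in\FF_k$.

\begin{lemma}\label{compact}
The functions $\sum_a(v_a+\rho)\circ f_a$, with $v_a\in\PP$ and $\sup v_a=0$, form a relatively compact family of psh functions in $L^1_{loc}(\Omega)$. Moreover $\min E^Q<\infty$.
\end{lemma}

\begin{proof}
These functions are locally uniformly bounded above. Every component of $\Omega$ contains a closed ball near which all the $f_a$ are biholomorphic, and by (F1) the family is bounded in $L^1$ of that ball. This gives the compactness. The Chern-Levine-Nirenberg inequality now shows that $\int v\circ f_a\,d\mu_K\ge-C$ for all $v\in\PP$ with $\sup v=0$. As $\EE(v)\le0$ for bounded such $v$, we get $E_0(f_{a*}\mu_K)\le C$.
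\end{proof}

\begin{lemma}\label{BW}
Let $F\subset K$ be locally regular and let $\epsilon>0$. There is $\tau>0$ such that for all $k\ge1$, $h\in\FF_k$ and $z\in F$,
$$\|h\|_{B(z,\tau)}\le e^{k\epsilon}\,\|h\|_{F\cap B(z,\epsilon)}.$$
\end{lemma}

\begin{proof}
Otherwise there are $h_j\in\FF_{k_j}$ and points $z_j\in F$, $\zeta_j\in\Omega$, both tending to some $z\in F$, such that $w_j=\frac1{k_j}\log|h_j|$ satisfies
$$w_j(\zeta_j)>\epsilon+c_j,\qquad c_j:=\sup_{F\cap B(z_j,\epsilon)}w_j.$$
After multiplying $h_j$ by a constant, $w_j$ belongs to the family of Lemma \ref{compact}. Passing to a subsequence, we may assume that $w_j$ converges in $L^1_{loc}$ to a psh function $w$ and that $c_j\to c\in[-\infty,\infty)$. Since $w=\limsup w_j$ q.e. \cite{BT}, we have $w\le c$ q.e. on $F$ near $z$. This part of $F$ is nonpluripolar, so $c$ is finite. Local regularity gives $w(z)\le c$. By Hartogs' lemma, $\limsup w_j(\zeta_j)\le w(z)\le c$, a contradiction.
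\end{proof}

For a finite measure $\nu$ on $K$ and $T\ge1$, put
$$K_{(T)}:=\{z\in K:\ \nu(\overline B(z,t))\ge t^T\text{ for }0<t\le1/T\}.$$
These sets are compact and increase with $T$. The next proof follows the Cauchy estimate argument of \cite{BLTW}.

\begin{proposition}\label{BM}
Let $F\subset K_{(T)}$ be locally regular, $Q\in C(K)$ and $\epsilon>0$. For all large $k$ and all $h\in\FF_k$,
$$\|he^{-kQ}\|_F\le e^{k\epsilon}\int_K|h|e^{-kQ}\,d\nu.$$
\end{proposition}

\begin{proof}
Fix $\eta>0$, and let $|h|e^{-kQ}$ attain its maximum over $F$ at $z$. By Lemma \ref{BW} and the uniform continuity of $Q$, there is $\tau>0$, independent of $k$ and $h$, such that $|h|\le e^{2k\eta}|h(z)|$ on $B(z,\tau)$. The Schwarz lemma gives
$$|h(\zeta)-h(z)|\le2\tau^{-1}e^{2k\eta}|h(z)|\,|\zeta-z|\qquad(\zeta\in B(z,\tau)).$$
Hence, for large $k$, we have $|h|\ge|h(z)|/2$ and $Q\le Q(z)+\eta$ on $K\cap\overline B(z,e^{-3k\eta})$. This set has $\nu$-measure at least $e^{-3k\eta T}$, so
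$$\int_K|h|e^{-kQ}d\nu\ge\tfrac12e^{-k\eta(1+3T)}\|he^{-kQ}\|_F.$$
It remains to take $\eta<\epsilon/(1+3T)$.
\end{proof}

\section{Probabilistic results}

We keep the hypothesis (H). Let $\nu$ be a finite measure on $K$ satisfying the mass-density condition
\begin{equation}\label{md}
K\setminus\bigcup_{T\ge1}K_{(T)}\quad\text{is pluripolar}.
\end{equation}
In other words, at quasi-every point of $K$ the mass of small balls is bounded below by some power of the radius. For $Q\in C(K)$ put
$$Z_k(Q):=\int_{K^N}|VDM_k^Q|\,d\nu^{\otimes N}.$$

\begin{proposition}\label{free}
For every $Q\in C(K)$, we have $\lim_{k\to\infty}\frac1{kN}\log Z_k(Q)=-\min_{\MM(K)}E^Q$.
\end{proposition}

\begin{proof}
The upper bound follows from Theorem \ref{fekete} and $Z_k(Q)\le\nu(K)^N\max|VDM_k^Q|$.

For the lower bound, let $\mu=\mu_{K,Q}$. It is nonpluripolar because $f_1$ is the identity, so $\mu(K_{(T)})\to1$ by (\ref{md}). By subadditivity of capacity and the Borel-Cantelli lemma, $\mu(A)\to0$ as $\Cp(A)\to0$. Theorem \ref{ancona}, applied to $K_{(T)}$ with $T$ large, therefore gives a locally regular set $F\subset K_{(T)}$ with $\mu(F)$ as close to $1$ as we wish. Given $\epsilon>0$, Lemma \ref{restr} allows us to choose $F$ so that
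$$E^Q\big(\mu|_F/\mu(F)\big)\le E^Q(\mu)+\epsilon.$$
Start from a maximum point of $|VDM_k^Q|$ on $F^N$ and apply Proposition \ref{BM} in each variable in turn. For large $k$ this gives
$$\max_{F^N}|VDM_k^Q|\le e^{kN\epsilon}Z_k(Q).$$
By Theorem \ref{fekete} for the set $F$, we conclude that $\liminf\frac1{kN}\log Z_k(Q)\ge-E^Q(\mu)-2\epsilon$.
\end{proof}

In particular $Z_k(Q)>0$ for large $k$, and we may define probability measures on $K^N$ by
$$Prob_k:=Z_k(Q)^{-1}\,|VDM_k^Q|\,\nu^{\otimes N}.$$
Let $\sigma_k$ be the law of $\mu_{\bf z}$ under $Prob_k$.

\begin{theorem}\label{ldp}
Assume {\rm(H)} and (\ref{md}), and let $Q\in C(K)$. The sequence $\{\sigma_k\}$ satisfies a large deviation principle on $\MM(K)$ with speed $kN$ and good rate function
$$\mathcal I(\mu)=E^Q(\mu)-E^Q(\mu_{K,Q}).$$
That is, for every Borel set $\Gamma\subset\MM(K)$,
$$-\inf_{\Gamma^\circ}\mathcal I\le\liminf_{k\to\infty}\frac{\log\sigma_k(\Gamma)}{kN}\le\limsup_{k\to\infty}\frac{\log\sigma_k(\Gamma)}{kN}\le-\inf_{\overline\Gamma}\mathcal I.$$
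If ${\bf z}^k$ has law $Prob_k$, then $\mu_{{\bf z}^k}\to\mu_{K,Q}$ almost surely.
\end{theorem}

\begin{proof}
For $q\in C(K)$, Proposition \ref{free} gives
$$\Lambda(q):=\lim_{k\to\infty}\frac1{kN}\log\int e^{kN\int q\,d\mu}\,d\sigma_k(\mu)=\lim_{k\to\infty}\frac1{kN}\log\frac{Z_k(Q-q)}{Z_k(Q)}=\max_{\mu\in\MM(K)}\Big[\int q\,d\mu-\mathcal I(\mu)\Big].$$
The maximum is attained only at $\mu_{K,Q-q}$. By compactness and lower semicontinuity, this measure depends continuously on $q$. Hence $\Lambda$ is finite and G\^ateaux differentiable.

The abstract G\"artner-Ellis theorem \cite[Corollary 4.6.14]{DZ} states that an exponentially tight family on a locally convex space, whose limiting logarithmic moment generating function $\Lambda$ is finite and G\^ateaux differentiable, satisfies a large deviation principle with the Legendre transform of $\Lambda$ as rate function. We apply it in $C(K)^*$ with the weak-$*$ topology, in which $\MM(K)$ is compact. Since $\mathcal I$ is convex and lower semicontinuous, the Legendre transform of $\Lambda$ is $\mathcal I$.

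Finally, $\mathcal I$ is bounded away from $0$ outside each neighborhood of $\mu_{K,Q}$. The last assertion follows from the upper bound and the Borel-Cantelli lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, D\'emonstration d'une conjecture sur la capacit\'e et l'effilement, C. R. Acad. Sci. Paris S\'er. I Math. 297 (1983), 393--395.

\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.

\bibitem{Be14} R. Berman, Determinantal point processes and fermions on complex manifolds: large deviations and bosonization, Comm. Math. Phys. 327 (2014), 1--47.

\bibitem{Be17} R. Berman, Large deviations for Gibbs measures with singular Hamiltonians and emergence of K\"ahler-Einstein metrics, Comm. Math. Phys. 354 (2017), 1133--1172.

\bibitem{BB} R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, Invent. Math. 181 (2010), 337--394.

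\bibitem{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A variational approach to complex Monge-Amp\`ere equations, Publ. Math. IH\'ES 117 (2013), 179--245.

\bibitem{BBW} R. Berman, S. Boucksom and D. Witt Nystr\"om, Fekete points and convergence towards equilibrium measures on complex manifolds, Acta Math. 207 (2011), 1--27.

\bibitem{Bl} Z. B\l ocki, Estimates for the complex Monge-Amp\`ere operator, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

\bibitem{BL99} T. Bloom and N. Levenberg, Capacity convergence results and applications to a Bernstein-Markov inequality, Trans. Amer. Math. Soc. 351 (1999), 4753--4767.

\bibitem{BL13} T. Bloom and N. Levenberg, Pluripotential energy and large deviation, Indiana Univ. Math. J. 62 (2013), 523--550.

\bibitem{BLTW} T. Bloom, N. Levenberg, V. Totik and F. Wielonsky, Modified logarithmic potential theory and applications, Int. Math. Res. Not. (2017), 1116--1154.

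\bibitem{Ce} U. Cegrell, Pluricomplex energy, Acta Math. 180 (1998), 187--217.

\bibitem{DDL} T. Darvas, E. Di Nezza and C. H. Lu, The metric geometry of singularity types, J. Reine Angew. Math. 771 (2021), 137--170.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en, Characterization of Monge-Amp\`ere measures with H\"older continuous potentials, J. Funct. Anal. 266 (2014), 67--84.

\bibitem{GZ05} V. Guedj and A. Zeriahi, Intrinsic capacities on compact K\"ahler manifolds, J. Geom. Anal. 15 (2005), 607--639.

\bibitem{GZ07} V. Guedj and A. Zeriahi, The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions, J. Funct. Anal. 250 (2007), 442--482.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate Complex Monge-Amp\`ere Equations}, European Mathematical Society, 2017.

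\bibitem{Hu} J. Hultgren, Mutual asymptotic Fekete sequences, arXiv:2106.04613.

\bibitem{Si} J. Siciak, Extremal plurisubharmonic functions in $\C^N$, Ann. Polon. Math. 39 (1981), 175--211.

\bibitem{ST} H. Stahl and V. Totik, \emph{General Orthogonal Polynomials}, Cambridge University Press, 1992.

\bibitem{Xi} Y. Xing, Continuity of the complex Monge-Amp\`ere operator, Proc. Amer. Math. Soc. 124 (1996), 457--467.

\end{thebibliography}
\end{document}
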